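\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}_{2,\infty}}

\begin{document}

\title[Skein algebra of a punctured torus]{The skein algebra of a
punctured torus from a pair of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bullock and Przytycki's presentation of the
Kauffman bracket skein algebra of a punctured torus, over any
commutative ring. Three half twists carry a thickened pair of pants
onto a thickened punctured torus, and they carry the three boundary
curves onto the three generators, stacked in order. It follows that
the ordered monomials in the generators are a basis. We finish by
deducing the presentation for the closed torus.
\end{abstract}

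\maketitle

\section{Introduction}

Fix a commutative ring $R$ with identity and a unit $A\in R$, and put
$d=-A^2-A^{-2}$. For an oriented 3-manifold $M$, the {\em Kauffman
bracket skein module} $\cS(M)$ \cite{Pr1} is the $R$-module generated
by the isotopy classes of unoriented framed links in $M$, the empty
one among them, subject to
\begin{equation}\label{skein}
L_\times=A\,L_0+A^{-1}L_\infty
\qquad\text{and}\qquad
L\sqcup\bigcirc=d\,L .
\end{equation}
Here $L_0$ and $L_\infty$ are the $A$-smoothing and the
$A^{-1}$-smoothing of a crossing of $L_\times$. Orientation preserving
embeddings induce maps of skein modules, and orientation preserving
homeomorphisms induce isomorphisms.

Let $I=[-1,1]$. If $F$ is an oriented surface, then
$\cS(F)=\cS(F\times I)$ is an algebra in which $LL'$ is $L$ stacked
over $L'$. A {\em curve} in $F$ is a simple closed curve, given the
blackboard framing. A {\em multicurve} is a possibly empty union of
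disjoint non-contractible curves, up to isotopy. We need one standard
fact, due to Przytycki \cite{Pr1}, \cite[Theorem 2.3(b)]{Pr2}, and we
recall its proof.

\begin{proposition}\label{multi}
The multicurves in $F$ are a basis of $\cS(F)$.
\end{proposition}

\begin{proof}
Framed links in $F\times I$ correspond to diagrams in $F$ modulo
isotopy, the second and third Reidemeister moves, and cancellation of
opposite kinks. Given a diagram, smooth its crossings in all possible
ways, with weights as in \eqref{skein}. Replace each contractible
circle by a factor $d$ and add the results. Kauffman's calculation
\cite{Ka}, which takes place in a disc, shows that the sum is
unchanged by the two moves and that a kink multiplies it by
$-A^{\pm3}$. The sum respects \eqref{skein}, so it defines a map from
$\cS(F)$ to the free module on multicurves. This is inverse to the
obvious map in the other direction.
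\end{proof}

Write $F_{g,n}$ for the compact oriented surface with genus $g$ and
$n$ boundary circles. Our aim is a simpler proof of the main theorem
of Bullock and Przytycki \cite[Theorem 2.1]{BP}, the presentation of
$\cS(F_{1,1})$. We also deduce their presentation of $\cS(F_{1,0})$.
Their results on $F_{0,4}$, $F_{1,2}$, centers and zero divisors are
not treated here.

The substance of the theorem is that the ordered monomials in three
curves are a basis. In \cite{BP}, generation comes from an induction
over the Farey tessellation and a separate formula for the boundary
curve. Independence comes from changing rings and specializing to
$A=-1$, where the algebra depends only on the fundamental group and so
can be computed on a pair of pants. A later method filters the algebra
by intersection numbers with an ideal triangulation and compares
leading terms \cite{AF}. Kim, L\^e and Yu \cite{KLY} recover the
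presentation in that way, as a case of a theorem for all surfaces.

We keep from \cite{BP} the reduction to ordered monomials and the idea
of comparing with a pair of pants, but we make the comparison by a
homeomorphism. This works for every $R$ and $A$, and it gives
generation and independence together. It needs no classification of
curves on the torus, no specialization and no filtration. It is
classical that $F_{0,3}\times I$ and $F_{1,1}\times I$ are both genus
two handlebodies, and twisting such a handlebody to simplify a skein
computation appears in work of Bullock and Lo~Faro \cite{BL}. What we
believe to be new is that one homeomorphism takes the boundary of the
pants to the product of the generators. It does not preserve framings,
but the next lemma shows that this is harmless.

A {\em cable} of a framed link is obtained by replacing each component
with any number, possibly zero, of parallel copies. We regard the
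cables as a family indexed by these numbers.

\begin{lemma}\label{framing}
Let $K$ be a link in an oriented 3-manifold $M$. If the cables of $K$
are a basis of $\cS(M)$ for one framing of $K$, then they are a basis
for every framing.
\end{lemma}

\begin{proof}
Let $V$ be a tubular neighborhood of $K$. Any framing identifies $V$
with $G\times I$, where $G$ is a disjoint union of annuli, so that the
cables become the multicurves in $G$. By Proposition \ref{multi} they
are a basis of $\cS(V)$. Hence they are a basis of $\cS(M)$ exactly
when the map $\cS(V)\to\cS(M)$ is bijective. This condition does not
involve the framing.
\end{proof}

\section{The skein algebra of $F_{1,1}$}

Take curves $x_1$ and $x_2$ in $F_{1,1}$ that meet transversely in one
point, and let $x_3$ be the $A$-smoothing of $x_1x_2$. The choice is
immaterial. Indeed, $F_{1,1}$ is a regular neighborhood of
$x_1\cup x_2$ with a collar attached, so any two such ordered pairs
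differ by an orientation preserving homeomorphism. The subscript $i$
is always read modulo three.

\begin{theorem}[Bullock--Przytycki]\label{main}
The $R$-algebra $\cS(F_{1,1})$ has the presentation with generators
$x_1,x_2,x_3$ and relations
\begin{equation}\label{rels}
A\,x_ix_{i+1}-A^{-1}x_{i+1}x_i=(A^2-A^{-2})\,x_{i+2},\qquad i=1,2,3.
\end{equation}
The monomials $x_1^ax_2^bx_3^c$ with $a,b,c\ge0$ are a basis.
\end{theorem}

\begin{proof}
{\em Two surfaces.}
Let $e_1,e_2,e_3$ be alternate sides of a regular hexagon $H$, listed
counterclockwise and each parameterized counterclockwise by $s\in I$.
Let $c_i$ be the segment from the point $\frac12$ of $e_{i+1}$ to the
point $-\frac12$ of $e_{i+2}$. These segments are disjoint, and they
run parallel to the other three sides. Take a second copy $H'$, with
$e_i'$ and $c_i'$, and three bands $B_i=I\times[0,1]$ with coordinates
$(s,u)$. Glue $(s,0)\in B_i$ to $s\in e_i$. We attach the other ends
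of the bands in two ways.

Gluing each $(s,1)\in B_i$ to $s\in e_i'$ gives a pair of pants $P$.
The strands $s=\pm\frac12$ in the bands complete $c_i\cup c_i'$ to a
curve $b_i$. The curves $b_1,b_2,b_3$ are disjoint, with one parallel
to each boundary circle.

Gluing each $(s,1)\in B_i$ to $-s\in e_i'$ gives an orientable surface
$T$. Now the strands $s=\pm\frac12\cos\pi u$ complete $c_i\cup c_i'$
to a curve $x_i$. The curves $x_i$ and $x_{i+1}$ cross exactly once,
in $B_{i+2}$. So $T$ is not planar, and since its Euler characteristic
is $-1$, it is $F_{1,1}$.

\smallskip
{\em The relations.}
Say that a smoothing of the crossing in a band {\em cuts} the band if
it turns both strands back. Cutting $B_{i+2}$ changes
$x_i\cup x_{i+1}$ into a core of the annulus
$H\cup H'\cup B_i\cup B_{i+1}$, that is, into $x_{i+2}$. Call the
other smoothing $z_{i+2}$. Reversing the orientation of $T$ exchanges
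the weights of the two smoothings, so we may orient $T$ to make $x_3$
the $A$-smoothing of $x_1x_2$, as the theorem requires. Rotating both
hexagons through $2\pi/3$ permutes the $x_i$ cyclically and preserves
orientation. Therefore
\begin{equation}\label{resolve}
x_ix_{i+1}=A\,x_{i+2}+A^{-1}z_{i+2},\qquad
x_{i+1}x_i=A^{-1}x_{i+2}+A\,z_{i+2}
\end{equation}
for each $i$. Eliminating $z_{i+2}$ gives \eqref{rels}.

Thus the algebra presented by \eqref{rels} maps to $\cS(T)$. In that
algebra, two adjacent letters that are out of order can be exchanged
at the cost of a factor $A^{\pm2}$ and a multiple of a shorter word.
By induction on length, and then on the number of inversions, it is
spanned by the ordered monomials. The map is therefore an isomorphism
once we know that the $x_1^ax_2^bx_3^c$ are a basis of $\cS(T)$.

\smallskip
{\em The basis.}
Let $t\in I$ denote height, and write points of $B_i\times I$ as
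$(w,u)$ with $w=(s,t)\in I^2$. Identify the square $I^2$ with a round
disc by a radial homeomorphism that commutes with $w\mapsto-w$ and is
the identity for $|w|\le\frac12$. Rotation through $\theta$ then gives
a homeomorphism $\rho_\theta$ of $I^2$, and $\rho_{\pm\pi}(w)=-w$.
For any signs $\epsilon_1,\epsilon_2,\epsilon_3$, define
$\Phi\colon P\times I\to T\times I$ by
\begin{align*}
\Phi(p,t)&=(p,t) &&\text{on } H\times I,\\
\Phi(w,u)&=(\rho_{\epsilon_i\pi u}(w),u) &&\text{on } B_i\times I,\\
\Phi(p,t)&=(p,-t) &&\text{on } H'\times I.
\end{align*}
The formulas clearly agree at $u=0$. At $u=1$ the middle one sends
$(s,t)$ to $(-s,-t)$, which the gluing in $T$ identifies with the
point $(s,-t)$ of $e_i'\times I$. So they agree there too, and $\Phi$
is a homeomorphism. It preserves orientation if we orient $P$ to match
$T$ on $H$.

Apply $\Phi$ to the link $b_1\cup b_2\cup b_3\subset P\times\{0\}$.
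The arcs $c_i$ and $c_i'$ stay where they are, while the two strands
in $B_i$ become
\[
(s,t)=\pm\tfrac12\,(\cos\pi u,\ \epsilon_i\sin\pi u).
\]
Hence $\Phi(b_i)$ projects onto $x_i$, and $\epsilon_i$ decides which
strand is on top at the crossing in $B_i$. Take
$(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,1,-1)$. Then $x_1$ passes over
$x_2$ and $x_3$, and $x_2$ passes over $x_3$. This is the diagram of
the product $x_1x_2x_3$, so as unframed links
\[
\Phi(b_1\cup b_2\cup b_3)\ \text{ is isotopic to }\ x_1x_2x_3 .
\]

Every non-contractible curve in a pair of pants is parallel to exactly
one boundary circle. So the cables of $b_1\cup b_2\cup b_3$ are the
multicurves in $P$, and they are a basis of $\cS(P)$ by Proposition
\ref{multi}. Applying $\Phi$, we see that the cables of the link
$x_1x_2x_3$ are a basis of $\cS(T)$ for some framing. By Lemma
\ref{framing} the same holds for the blackboard framing, whose cables
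are the monomials $x_1^ax_2^bx_3^c$.
\end{proof}

\section{The skein algebra of $F_{1,0}$}

The passage to the closed torus follows \cite{BP}. We include it
because the band picture makes the one computation easy to check. Let
$\partial$ be the boundary parallel curve in $F_{1,1}$. It is central,
since every link can be pushed away from a collar of the boundary.

\begin{lemma}\label{boundary}
In $\cS(F_{1,1})$ we have
$A\,x_1x_2x_3=A^2x_1^2+A^{-2}x_2^2+A^2x_3^2+\partial+d$.
\end{lemma}

\begin{proof}
Smooth the three crossings of $x_1x_2x_3$. By \eqref{resolve}, cutting
$B_1$, $B_2$, $B_3$ has weight $A$, $A^{-1}$, $A$ respectively, and
the other smoothings have the inverse weights. If $E$ indexes the
uncut bands, the resulting curves are parallel to the boundary of
$H\cup H'\cup\bigcup_{i\in E}B_i$. The eight terms are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
E&\emptyset&\{1\}&\{2\}&\{3\}&\{2,3\}&\{1,3\}&\{1,2\}&\{1,2,3\}\\
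\hline
\text{weight}&A&A^{-1}&A^3&A^{-1}&A&A^{-3}&A&A^{-1}\\
\text{value}&d^2&d&d&d&x_1^2&x_2^2&x_3^2&\partial
\end{array}
\]
The first four add up to $d\,(Ad+A^3+2A^{-1})=A^{-1}d$. Add the rest
and multiply by $A$.
\end{proof}

\begin{theorem}[Bullock--Przytycki]
A presentation of $\cS(F_{1,0})$ is given by the generators
$x_1,x_2,x_3$, the relations \eqref{rels}, and the further relation
\[
A\,x_1x_2x_3=A^2x_1^2+A^{-2}x_2^2+A^2x_3^2-2A^2-2A^{-2}.
\]
\end{theorem}

\begin{proof}
On both $F_{1,1}$ and $F_{1,0}$, non-separating curves are classified
by primitive homology classes up to sign, and disjoint ones are
parallel \cite[Chapters 1 and 2]{FM}. The only other non-contractible
curve is $\partial\subset F_{1,1}$. So each multicurve in $F_{1,1}$ is
uniquely $\partial^n m$, where $m$ has only non-separating components,
and capping off the boundary matches these $m$ bijectively with the
multicurves in $F_{1,0}$.

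By Proposition \ref{multi}, an element of $\cS(F_{1,1})$ is uniquely a
sum $\sum_m p_m(\partial)\,m$ with polynomials $p_m$ over $R$. Capping
off sends it to $\sum_m p_m(d)\,m$. This map is onto, and its kernel
is generated by $\partial-d$. Lemma \ref{boundary} turns
$\partial=d$ into the stated relation, and Theorem \ref{main}
completes the proof.
\end{proof}

\end{document}
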